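\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sa}{\mathsf{sa}}
\newcommand{\isa}{\mathsf{isa}}
\newcommand{\range}{\mathsf{range}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\stp}{\mathrm{stop}}
\newcommand{\eps}{\varepsilon}

\title{Faster Suffix Arrays in Optimal Compressed Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The suffix array of a string lists its suffixes in lexicographic order and underlies much of text indexing. Kempa and Kociumaka (FOCS 2023) showed that the suffix array and its inverse can be accessed within the optimal space for storing a repetitive string. Their queries take $O(\log^{4+\eps}n)$ time, far above the known $\Omega(\log n/\log\log n)$ lower bound. We study how fast the queries can be in this space.

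Let $n$ be the length of the string, $\sigma$ its alphabet size, and $\delta$ its substring complexity. We give a data structure of $O(\delta\log\frac{n\log\sigma}{\delta\log n})$ words that answers both queries in $O(\log^{2+\eps}n)$ worst-case time, for any constant $\eps>0$. In the same time it finds the suffix array interval of any fragment of the string, and hence supports suffix tree navigation. We also prove that an exponent below $2$, for either query, would improve Chazelle's 1988 bound for weighted dominance sums in linear space. Our main tool is a weight-sensitive range search, obtained by adapting the van Emde Boas style decomposition that Bille, Christiansen, Cording, and G{\o}rtz introduced for finger search in grammars.
\end{abstract}

\section{Introduction}

Highly repetitive strings, such as collections of genomes or versioned documents, compress to a small fraction of their length. A standard measure of their repetitiveness is the \emph{substring complexity} $\delta=\max_{\ell\ge1}d_\ell/\ell$, where $d_\ell$ is the number of distinct substrings of length $\ell$. For a string of length $n$ over an alphabet of size $\sigma$, put
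\[
 \lambda=\max\Bigl\{1,\ \log\frac{n\log\sigma}{\delta\log n}\Bigr\}.
\]
The string can be stored in $O(\delta\lambda)$ words, and this is optimal as a function of $n$, $\sigma$, and $\delta$~\cite{KNP23}.

Given a string $S$, the \emph{compressed suffix array problem} is to store $S$ compactly so that we can find the suffix of a given lexicographic rank, and the rank of a given suffix. Kempa and Kociumaka~\cite{KK23} solved it in $O(\delta\lambda)$ space with $O(\log^{4+\eps}n)$ query time. This settled the space but left the time open. Random access takes only $O(\log n)$ time in the same space, and the known lower bound for suffix array queries is $\Omega(\log n/\log\log n)$~\cite{KK26}.

Our main result reduces the query time to $O(\log^{2+\eps}n)$ while keeping the space optimal. This is the best time known for a \emph{single} weighted dominance sum in linear space~\cite{Chazelle88}. We show that the coincidence has a cause: one query of either kind can evaluate such a sum.

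\subsection{Related Work}

\paragraph{Suffix Arrays in Compressed Space}
The compressed suffix array~\cite{GV05} and the FM-index~\cite{FM05} use $O(n\log\sigma)$ bits or entropy-bounded space, and do not exploit large repetitions. Gagie, Navarro, and Prezza~\cite{GNP20} obtain $O(\log(n/r))$ query time with $O(r\log(n/r))$ words, where $r$ is the number of runs in the Burrows--Wheeler transform. However, $r$ alone can be $\Theta(\delta\log^2n)$~\cite{KK20}. To our knowledge, the $O(\log^{4+\eps}n)$ bound of~\cite{KK23} is the best previous one in $O(\delta\lambda)$ space. The lower bound of~\cite{KK26} holds for all structures of size $\delta\log^{O(1)}n$. Tight time--space trade-offs are known for random access in almost all parameter regimes~\cite{DK26}. Pattern matching in $O(\delta\lambda)$ space is treated in~\cite{KNO24}.

The work closest to ours is~\cite{KK23} and its dynamic predecessor~\cite{KK22}. From them we take the plan of lengthening a known prefix of the target suffix one scale at a time, using synchronizing sets~\cite{KK19} and weighted range queries on distinct contexts. We also take their classification of periodic suffixes by root, sign, and exponent.

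\paragraph{Finger Search and Biased Search}
Bille, Christiansen, Cording, and G{\o}rtz~\cite{BCCG18} showed how to access a grammar-compressed string at distance $D$ from a finger in $O(\log D)$ time. They partition the grammar into size classes whose logarithms form a geometric sequence, using the decomposition of Alstrup, Husfeldt, and Rauhe~\cite{AHR98} into a top tree and small bottom trees. A query then pays only for the class of $D$. We carry this idea over to range searching, with a ratio of weights in place of the distance. Making such ratios telescope is the classic use of biased search~\cite{BST85,BLRSSW15}. Storing the most frequent labels at sampled tree nodes is an idea from top-$k$ document retrieval~\cite{HSV09}.

\subsection{Our Results}
Let $S$ be a string of length $n$ over $[0,\sigma)$, where $2\le\sigma\le n^{O(1)}$. Positions and ranks start at $0$. We consider the following operations.
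\begin{description}
 \item[$\quad\sa(t)$:] return the starting position of the suffix of rank $t$.
 \item[$\quad\isa(i)$:] return the rank of the suffix starting at position $i$.
 \item[$\quad\range(Y)$:] return the interval of ranks of the suffixes with prefix $Y$, where $Y$ is given as a concatenation of $O(1)$ fragments of $S$ and single letters.
\end{description}

\begin{theorem}\label{thm:main}
For every constant $\eps>0$, there is a data structure of $O(\delta\lambda)$ words that supports $\sa$, $\isa$, and $\range$ in $O(\log^{2+\eps}n)$ worst-case time.
\end{theorem}

The same bounds follow for the LCP array, the Burrows--Wheeler transform, and the functions LF, $\Psi$, and $\Phi$. They also follow for suffix tree navigation, with nodes represented by their intervals of ranks. Indeed, $O(1)$ calls to $\sa$ and to longest common extension give a fragment spelling a node, its parent, or the nearest common ancestor of two nodes. One call to $\range$ then gives that node, a child by a letter, a suffix link, a Weiner link, or an ancestor at a given string depth.

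Queries are deterministic. The structure can be built from its definition in expected time polynomial in $n$. Unlike~\cite{KK23}, we do not give a construction in compressed time.

\subsection{Technical Overview}
A query finds longer and longer prefixes $X_1,X_2,\ldots$ of the target, together with their intervals of ranks. There are $O(\log n)$ steps, and each is a weighted range search. In linear space a general search of this kind takes $O(\log^{2+\eps}n)$ time by the best known method, so we cannot afford one per step.

We instead make the cost of a step depend on how much it shrinks the interval. Let $\occ(X)$ be the number of occurrences of $X$. The step from $X_i$ to $X_{i+1}$ will take
\[
 O\Bigl(\Bigl(1+\log\frac{\occ(X_i)}{\occ(X_{i+1})}\Bigr)\log^{1+\eps}n\Bigr)
\]
time, and these bounds telescope.

Two ingredients are needed. First, the possible extensions must come from a fixed prefix-free set of \emph{labels}, which does not depend on how far $X_i$ reaches to the left. We arrange this by ending each prefix exactly at a sampled string, called a \emph{core}. Second, we must quickly find a label that carries a $1/K$ fraction of the weight below a trie node. For each size class $K$ we cut the trie into clusters and summarize each cluster by $O(K)$ items. The summary is exact at all such labels. Trying the classes in increasing order gives the bound, and a constant number of classes suffices.

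Long periodic fragments contain no cores. We cross each of them in one step, whose additional cost depends on the logarithm of the number of periods crossed. These costs telescope as well.

\subsection{Dominance Sums}
In the \emph{dominance sum problem} we store $N$ points of $[1,N]^2$ with distinct $x$-coordinates, distinct $y$-coordinates, and positive integer weights bounded by $N^{O(1)}$. A query $(x_0,y_0)$ asks for the total weight of the points with $x\ge x_0$ and $y<y_0$. The best bound we know in $O(N)$ words is Chazelle's $O(\log^{2+\eps}N)$~\cite{Chazelle88}.

\begin{theorem}\label{thm:reduction}
Let $\alpha\ge1$. Suppose that every string over three letters has a data structure of $O(\delta\log n)$ words supporting $\sa$ in $O(\log^\alpha n)$ time. Then the dominance sum problem can be solved with $O(N)$ words and $O(\log^\alpha N)$ query time. The same holds with $\isa$ in place of $\sa$.
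\end{theorem}

Since $\lambda=O(\log n)$, the exponent $2$ in Theorem~\ref{thm:main} cannot be lowered without lowering it for dominance sums. This is a reduction and not an unconditional lower bound. The unconditional gap between $\Omega(\log n/\log\log n)$ and $O(\log^{2+\eps}n)$ remains open.

\section{Preliminaries}

We use the word RAM with $\Theta(\log n)$-bit words and measure space in words. Logarithms are binary, $n$ is sufficiently large, and hidden constants may depend on $\eps$.

\paragraph{Strings and Periods}
A \emph{fragment} $S[i,j)$ is a particular occurrence of a substring. We extend $S$ in both directions by pairwise distinct padding symbols. The first one on the right, $S[n]=\$$, is smaller than every letter. The suffix at $i\in[0,n)$ is $S[i,n]$, including the $\$$. A \emph{substring of $S$} contains no padding. We write $\occ(X)$ for the number of suffixes with prefix $X$.

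We use the following consequence of the periodicity lemma.

\begin{lemma}[\cite{FW65}]\label{lem:overlap}
If two fragments with smallest periods $p$ and $q$ share at least $p+q$ positions, then $p=q$ and their union has period $p$.
\end{lemma}

The \emph{root} of a string with smallest period $p$ is the lexicographically least rotation of its first $p$ letters. A root $\rho$ is primitive, so it occurs in $\cdots\rho\rho\rho\cdots$ only at multiples of $p$. By Lemma~\ref{lem:overlap}, all substrings of length at least $2p$ of such a string have the same smallest period and root.

\paragraph{Scales}
Let $\tau_k=2^k$ and $\mu_k=\min\{\delta,n/\tau_k\}$. Let $k_0$ be the largest $k\ge3$ with $\sigma^{4\tau_k}\le\delta$, or $k_0=3$ if there is none. The integers $k\ge k_0$ are called \emph{scales}. We have
\begin{equation}\label{eq:mu}
 \sum_{k_0\le k\le\log n}\mu_k=O\Bigl(\delta\max\Bigl\{1,\log\frac{n}{\delta\tau_{k_0}}\Bigr\}\Bigr)=O(\delta\lambda).
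\end{equation}
For the last step, note that $\tau_{k_0}=\Omega(\log_\sigma n)$ if $\delta\ge\sqrt n$, and that $\lambda=\Omega(\log n)$ otherwise. The next lemma is a standard argument~\cite{KNP23}.

\begin{lemma}\label{lem:cover}
For each scale $k\le\log n$ there is a set $U_k$, covered by $O(\mu_k)$ intervals of length $\tau_k$, with the following property. If a fragment of length at most $12\tau_k$ meets $[0,n)$, then the leftmost occurrence of the same string lies in $U_k$.
\end{lemma}
\begin{proof}
Let $\ell=12\tau_k$. Let $U_k$ be the union of the length-$\ell$ fragments that meet $[0,n)$ and are leftmost occurrences. A fragment that contains a leftmost occurrence is itself a leftmost occurrence. This gives the stated property. It also shows that the strings $S[x-\ell,x+\ell)$, for $x\in U_k$, are distinct. At most $2\delta\ell$ of them are substrings of $S$, and at most $4\ell$ contain padding. Hence $|U_k|=O(\delta\ell)$, and also $|U_k|\le n+2\ell$. Every maximal interval of $U_k$ has length at least $\ell$, which gives the cover.
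\end{proof}

\paragraph{Tools}
We use three known data structures.

\begin{lemma}[\cite{KK23}]\label{lem:lce}
With $O(\delta\lambda)$ words we can return any letter of $S$, and the length of the longest common prefix of any two suffixes, in $O(\log n)$ time.
\end{lemma}

\begin{lemma}[Elias--Fano coding, see \cite{GV05}]\label{lem:ef}
A strictly increasing sequence of $M$ integers in $[0,V)$, where $V\le n^{O(1)}$, can be stored in $O(M\log(2V/M))$ bits plus $O(1)$ words with constant-time access.
\end{lemma}

\begin{lemma}[\cite{FM96}]\label{lem:wa}
A compact trie with $N\le O(n)$ nodes and string depth $O(n)$ can be preprocessed into $O(N)$ words, so that the highest ancestor of a given node with string depth at least a given value is found in $O(\log n)$ time.
\end{lemma}

\section{Weight-Sensitive Label Search}\label{sec:label}

This section solves the range searching problem that arises in each step. Fix $s=\lceil\log^{\eps/2}n\rceil$. A \emph{round} is a computation taking $O(s\log n)$ time.

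We are given a list of $N$ \emph{points}. Each has a positive integer weight and a label from an ordered set, and the weights sum to at most $n$. We are also given a family $\mathcal F$ of nonempty intervals of the list, any two of which are nested or disjoint. For $u\in\mathcal F$, let $W_u$ be the total weight in $u$. Let $W_u(y)$, $W_u({<}y)$, and $W_u({\le}y)$ be the weight in $u$ with label equal to, less than, and at most $y$.

A \emph{label search} is given $u\in\mathcal F$ and has a hidden \emph{target} that can be compared with the labels. A \emph{probe} sends the caller a label $y$ with the number $W_u({<}y)$, and learns whether the target is less than $y$. Alternatively it sends $y$ with $W_u({\le}y)$, and learns whether the target is at most $y$. The search \emph{succeeds} if the target is the label $y$ of a point in $u$. It then returns $y$, $W_u({<}y)$, and $W_u(y)$. Otherwise it \emph{fails}, and returns the weight in $u$ with label below the target.

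\begin{lemma}\label{lem:label}
With $O(N)$ words we can support label search so that a search succeeding with label $y$ takes $O(s(1+\log(W_u/W_u(y))))$ rounds, and a failing search takes $O(s\log n)$ rounds. Each round makes at most one probe.
\end{lemma}

We first give a structure whose cost depends on the number of bits in a label. We then use a decomposition of $\mathcal F$ to shorten the labels.

\subsection{Binary Search on an Interval}
A \emph{binary search} over $[0,2^h)$ fixes the bits of a value, starting with the most significant. The \emph{threshold} of a step is the number formed by the bits fixed so far, then a one, then zeros.

\begin{lemma}\label{lem:descent}
Consider a list of $M\le O(n)$ items with $h$-bit labels, $h=O(\log n)$, and nonnegative integer weights of total $n^{O(1)}$. With $O(M)$ words we can run a binary search on any interval $I$ of the list in $O(h)$ rounds. Before choosing each bit, we learn the weight in $I$ with label below the threshold. At the end, we know the weight in $I$ with label below, and equal to, the chosen value.
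\end{lemma}

The proof is Chazelle's method~\cite{Chazelle88} (see also~\cite{CLP11}) in the layout of a wavelet matrix~\cite{CNO15}.

\begin{proof}
If $M\le\log n$, we scan the list in each round. Otherwise let $A_0$ be the list, which we store explicitly. Obtain $A_\ell$ from $A_{\ell-1}$ by stably sorting on the $\ell$th most significant bit. By induction, the items of $I$ whose labels start with $\ell$ given bits are contiguous in $A_\ell$.

The array $A_\ell$ arises from $A_{\ell-\Delta}$ by a stable sort on a $\Delta$-bit key. Let $\pi(i)$ be the position of $A_\ell[i]$ in $A_{\ell-\Delta}$. Then $\mathrm{key}(A_\ell[i])\cdot M+\pi(i)$ is strictly increasing in $i$ and less than $2^\Delta M$. We store this sequence by Lemma~\ref{lem:ef} whenever $\Delta$ is a power of $s$ and $\ell\le h$ is a positive multiple of $\Delta$. Each $\Delta$ costs $O(Mh)$ bits plus $O(h)$ words, and there are $O(1)$ values of $\Delta$. For each $A_\ell$ we also store every $\lceil\log n\rceil$th prefix sum of the weights. The total is $O(M)$ words.

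By clearing the base-$s$ digits of $\ell$ from the least significant one, we trace any entry of $A_\ell$ back to $A_0$ in $O(s)$ time. The weight of a range of $A_\ell$ is obtained from two stored sums and $O(\log n)$ entries, so it takes one round. A range of $A_\ell$ is mapped to its two parts in $A_{\ell+1}$ by binary search in the sequence for $\Delta=1$. We compute the weights of both parts, and accumulate the weight of the zero part whenever we choose a one.
\end{proof}

\subsection{Size Classes and Clusters}
Let $h_j=\min\{s^j,\lceil\log n\rceil+2\}$ and $K_j=2^{h_j}$ for $j=0,\ldots,J$, where $J=O(1)$ is the first index at which the minimum equals its second argument. We call $j$ a \emph{class}. With $s=2$ the $K_j$ would be doubly exponential sizes as in~\cite{BCCG18}. The larger stride keeps the space linear. If $j$ is the first class with $K_j>g+1$, then
\begin{equation}\label{eq:class}
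 h_0+\cdots+h_j=O(s\log(g+2)),
\end{equation}
because either $j=0$ or $h_j\le sh_{j-1}\le s\log(g+1)$.

Fix $K=K_j$ and view $\mathcal F$ as a forest under inclusion. Call a set \emph{small} if it has at most $K$ points and \emph{large} otherwise. We partition $\mathcal F$ into \emph{clusters}. Each cluster has a \emph{base} $c$ and a set $E$ of at most $K$ \emph{extra points}, such that $c\subseteq u\subseteq c\cup E$ for all its members $u$.

\paragraph{Bottom Clusters}
Each maximal small set $E$, together with its descendants, forms a cluster with empty base. These sets $E$ are disjoint.

\paragraph{Top Clusters}
The forest of large sets has at most $N/K$ leaves. It therefore splits into $O(N/K)$ chains $u_1\subset u_2\subset\cdots$ in which $u_i$ is the only large child of $u_{i+1}$. We cut each chain greedily from the bottom. A cluster starts at a base $c=u_i$ and takes the following sets as long as they have at most $K$ points outside $c$. Its extra points are those of its largest set outside $c$.

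Between two consecutive bases of a chain, more than $K$ points are added. Each point is added at most once over all chains, namely at the smallest large set containing it. Hence there are $O(N/K)$ top clusters.

\subsection{Data Structure}
For each cluster, let $H$ consist of the labels of its extra points and, if $c\ne\emptyset$, the labels $y$ with $W_c(y)\ge W_c/K$. Thus $|H|\le2K$. The set $H$ divides the label order into $2|H|+1$ \emph{slots}: the elements of $H$ and the gaps around them.

The \emph{summary} of the cluster is the following list of items, each labeled by a slot number.
\begin{enumerate}
 \item The extra points that precede $c$, in order.
 \item For each slot, one item whose weight is the total weight of the points of $c$ in that slot.
 \item The extra points that follow $c$, in order.
\end{enumerate}
For a bottom cluster the summary is just the list of extra points. Each member $u$ of the cluster corresponds to an interval of the summary, and this interval has the same weight as $u$ in every slot.

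For every class and cluster we store $H$ and the structure of Lemma~\ref{lem:descent} on the summary. Each $u$ stores its cluster and its interval in every class.

\paragraph{Space}
In one class, the bottom summaries have at most $N$ items in total. The top summaries have $O(N/K)\cdot O(K)=O(N)$ items. Since $|\mathcal F|=O(N)$ and there are $O(1)$ classes, the space is $O(N)$.

\paragraph{Search}
We try the classes in increasing order. In class $j$ we binary search for the slot of the target in $O(h_j)$ rounds. Every boundary between slots lies immediately before or after some $y\in H$. So Lemma~\ref{lem:descent} gives exactly the number $W_u({<}y)$ or $W_u({\le}y)$ needed for the probe. Thresholds beyond the last slot need no probe.

If the slot is a label, we have all the required weights, and the search succeeds exactly when this label has positive weight in $u$. If the slot is a gap of a bottom cluster, it contains no label of $u$, and the search fails with the correct weight. Otherwise we go to the next class. In class $J$ all sets are small, so the search ends.

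\paragraph{Query Time}
Suppose the target is a label $y$ with $W_u(y)\ge W_u/K_j$. If no extra point has label $y$, then
\[
 W_c(y)=W_u(y)\ge W_u/K_j\ge W_c/K_j .
\]
So in either case $y\in H$, and the search ends in class $j$ at the latest. Equation~\eqref{eq:class} gives the bound for a successful search. All classes together take $O(s\log n)$ rounds. This proves Lemma~\ref{lem:label}.

\section{Cores, Stops, and Runs}\label{sec:cores}

We now choose the places at which a query pauses. Cores are a variant of synchronizing sets~\cite{KK19}. We prove the properties we need.

\subsection{Cores}
Fix a scale $k$ and let $\tau=\tau_k$. A string of length $\tau$ is \emph{flat} if it has a period at most $\tau/3$. Give the distinct length-$\tau$ substrings of $S$ a uniformly random order. For a string $Z$, write $Z_i=Z[i,i+\tau)$. A substring $Z$ of $S$ of length $2\tau$ is a \emph{$k$-core} if
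\begin{enumerate}[label=(\alph*)]
 \item exactly one of $Z_0,Z_1$ is flat, or exactly one of $Z_{\tau-1},Z_\tau$ is flat; or
 \item none of $Z_0,\ldots,Z_\tau$ is flat, and the least of them in the random order equals $Z_0$ or $Z_\tau$.
\end{enumerate}
Being a core depends only on the string $Z$. A core has a substring that is not flat, so it has no period at most $\tau/3$.

\begin{lemma}\label{lem:cores}
The $k$-cores have the following properties.
\begin{enumerate}[label=(\roman*)]
 \item Every substring $X$ of $S$ with $|X|\ge3\tau$ and no period at most $\tau/3$ contains a core.
 \item Let $X$ be a substring of $S$ with $|X|\ge2\tau$. If $X$ without its last letter has smallest period $p\le\tau/3$, and the last letter breaks this period, then $X$ ends with a core.
 \item In any fixed interval $I$, the expected number of positions at which a core starts is $O(1+|I|/\tau)$.
\end{enumerate}
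\end{lemma}
\begin{proof}
(i) If all $X_i$ were flat, Lemma~\ref{lem:overlap} would give $X$ a period at most $\tau/3$. If some but not all are flat, take $i$ such that exactly one of $X_i,X_{i+1}$ is flat. A core of type (a) starts at $i$ if $i\le\tau$, and at $i+1-\tau$ otherwise. If none is flat, let $X_i$ be the least. A core of type (b) starts at $i$ if $i\le\tau$, and at $i-\tau$ otherwise.

(ii) Let $Z$ be the last $2\tau$ letters. Then $Z_{\tau-1}$ has smallest period $p$. If $Z_\tau$ were also flat, Lemma~\ref{lem:overlap} would extend this period to the last letter. So $Z$ is of type (a).

(iii) If two flat fragments start at most $\tau/3$ apart, all fragments starting between them are flat, by Lemma~\ref{lem:overlap}. So flatness changes $O(1)$ times among any $\tau$ consecutive starting positions, which bounds type (a). If no $Z_i$ is flat, then $Z_0,\ldots,Z_{\lfloor\tau/3\rfloor}$ are distinct, since two equal ones would have a period at most $\tau/3$. Thus (b) holds with probability at most $6/\tau$.
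\end{proof}

\subsection{Stops}
For $j\in[0,n)$, let $\stp_k(j)$ be the shortest prefix $R$ of $S[j,n]$ that is of one of three kinds.
\begin{description}
 \item[\quad Final:] $R$ ends with $\$$.
 \item[\quad Regular:] $R$ ends with a $k$-core.
 \item[\quad Periodic:] $|R|\ge3\tau_k$, the smallest period of $R$ is at most $\tau_k/3$, and $R$ ends with its root.
\end{description}
The conditions depend only on the string $R$, so the values of $\stp_k$ form a prefix-free set. Moreover,
\begin{equation}\label{eq:stop}
 |\stp_k(j)|<4\tau_k .
\end{equation}
To see this, suppose the first $3\tau_k+\lfloor\tau_k/3\rfloor$ symbols contain neither $\$$ nor a core. By Lemma~\ref{lem:cores}(i) they have smallest period $p\le\tau_k/3$. One of the prefixes with length in $[3\tau_k,3\tau_k+p)$ then ends with the root.

\subsection{Runs}
A \emph{long run} is a fragment of $S$ that has smallest period $p$, cannot be extended in either direction with this period, and has length at least $\max\{9p,3\tau_{k_0}\}$. Its \emph{scale} is the $\kappa$ for which its length lies in $[3\tau_\kappa,6\tau_\kappa)$. Its \emph{surrounding} is the run together with the $6\tau_\kappa$ symbols before it and the one symbol after it. A long run is \emph{first} if its surrounding is a leftmost occurrence. Every long run has the same surrounding as some first run.

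\begin{lemma}\label{lem:runs}
There are $O(\delta\lambda)$ first runs.
\end{lemma}
\begin{proof}
Runs of scale $\kappa$ have periods below $2\tau_\kappa/3$. If two of them started less than $\tau_\kappa$ apart, they would share $2\tau_\kappa$ positions and be equal by Lemma~\ref{lem:overlap}. A first run of scale $\kappa$ lies in $U_\kappa$, so there are $O(\mu_\kappa)$ of them. Now apply~\eqref{eq:mu}.
\end{proof}

For a root $\rho$ of length $p$, let $P_z$ denote the length-$z$ suffix of $\cdots\rho\rho\rho$. A long run with root $\rho$, followed by the next symbol, has a unique form $P_xV$. Here the \emph{tail} $V$ is a proper prefix of $\rho$, possibly empty, followed by a symbol that differs from the next letter of $\rho$. The \emph{sign} of the run is \emph{low} if this symbol is smaller than that letter, and \emph{high} otherwise. The tails for a fixed root form a prefix-free set.

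\section{Suffix Array Queries}\label{sec:sa}

We now prove Theorem~\ref{thm:main}. Introduce markers $-\infty$ and $+\infty$, which are smaller and larger than all other symbols. Let $T$ be a concatenation of $O(1)$ fragments of $S$ and letters, followed by a marker. Define $\rank(T)$ as the number of suffixes smaller than $T$. Then $\isa(i)=\rank(S[i,n)\cdot(-\infty))$, and the ends of $\range(Y)$ are $\rank(Y\cdot(-\infty))$ and $\rank(Y\cdot(+\infty))$. So it suffices to support $\sa$ and $\rank$, and one algorithm will serve for both.

\subsection{Data Structure}
We store the structure of Lemma~\ref{lem:lce}, a start table, and three kinds of lists. Strings used as labels are stored as fragments and ordered lexicographically.

\paragraph{Start Table}
This holds the distinct values of $\stp_{k_0}$ in sorted order. Each has its interval of ranks and one representative occurrence.

\paragraph{Core Lists}
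There is one list for each scale $k$ and each $k$-core $Z$. The starting positions of the occurrences of $Z$ are its \emph{anchors}. An anchor $j$ has \emph{context} $S[j-4\tau_k,j)$ and label $\stp_{k+1}(j)$. This label has $Z$ as a proper prefix.

\paragraph{Entry Lists}
There is one list for each periodic label $R$ of a core list of scale $k$. Since $R$ starts with a $k$-core, its smallest period $p$ satisfies
\begin{equation}\label{eq:period}
 \tau_k/3<p\le\tau_{k+1}/3 .
\end{equation}
Every occurrence of $R$ lies in a long run of period $p$. The anchors of the list are the occurrences $j$ that start at one of the first $4\tau_k$ positions of their run. The context is again $S[j-4\tau_k,j)$. The label is the string from $j$ up to and including the first symbol after the run.

\medskip
In both kinds of lists the labels are prefix-free. The points are the distinct pairs of a context and a label, each weighted by its number of anchors. We sort the points by reversed context and store the compact trie of the reversed contexts. The family $\mathcal F$ consists of the point sets below the trie nodes. We build the structures of Lemmas~\ref{lem:wa} and~\ref{lem:label}, and store the points of each label in a sorted array.

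Thus, given a point whose context ends with a string $L$, and the length $|L|$, we find the set $u\in\mathcal F$ of all such points in $O(\log n)$ time. In the same time we find a point of $u$ with a given label.

\paragraph{Run Lists}
There is one list for each root and sign of a long run. Its points are the distinct pairs $(x,V)$ such that $P_xV$ is a long run of this root and sign followed by its next symbol. The weight is the number of such runs, and the label is $V$. The points are sorted by $x$, and $\mathcal F$ consists of the nonempty sets $\{x\ge z\}$. We build the structure of Lemma~\ref{lem:label}, and one more structure of linear size described in Section~\ref{sec:periodic}.

\paragraph{Links}
For a string $Y$, let $k(Y)$ be the largest $k$ with $2\tau_k\le|Y|$. Every point of a core or entry list fixes one representative anchor. We store the following links.
\begin{enumerate}
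 \item A core-list point of scale $k$ with a regular label considers the occurrence of the label at its representative. This ends with a $(k+1)$-core. The point links to the core-list point of that core occurrence.
 \item A core-list point with a periodic label stores the root and the distance $d$ from the start of the run to its representative. If $d<4\tau_k$, it also links to the entry-list point of its representative.
 \item An entry-list point whose label $Y$ does not end with $\$$ has $k(Y)\ge k+1$. By Lemma~\ref{lem:cores}(ii), $Y$ ends with a $k(Y)$-core. The point links to the core-list point of that core, taken in the occurrence of $Y$ at its representative.
 \item For each root $\rho$ and tail $V$ not ending with $\$$, fix a run $P_xV$ with largest $x$. For each scale $k$ with $|\rho|\le\tau_k/3$ and $2\tau_k\le x+|V|$, this occurrence of $P_xV$ ends with a $k$-core. We link the triple $(\rho,V,k)$ to the core-list point of that core occurrence.
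 \item A regular string in the start table links to the core-list point of the $k_0$-core that ends its representative. A periodic one stores its root.
\end{enumerate}

\paragraph{Space}
By~\eqref{eq:stop}, the start table has at most $\min\{\sigma^{4\tau_{k_0}},4\tau_{k_0}\delta\}+4\tau_{k_0}$ entries. This is $O(\delta)$ by the choice of $k_0$.

A core-list point of scale $k$ with anchor $j$ is determined by $S[j-4\tau_k,j+8\tau_k)$, again by~\eqref{eq:stop}. It therefore has an anchor in $U_k$, and distinct points have distinct anchors. By Lemmas~\ref{lem:cover} and~\ref{lem:cores}(iii), the expected number of such points is $O(\mu_k)$.

An entry-list point of scale $k$ arises from a run of scale at least $k+1$. Its context and label lie inside the surrounding of that run, so it has an anchor in a first run. This anchor is the start of a $k$-core among the first $4\tau_k$ positions of the run. By~\eqref{eq:period}, the period of the run determines $k$. The first runs do not depend on the random orders, so each accounts for $O(1)$ points in expectation.

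Each first run accounts for at most one run-list point. Distinct triples in item 4 give distinct cores, since the core determines the root, tail, and scale. So there are no more triples than core-list points.

By~\eqref{eq:mu} and Lemma~\ref{lem:runs}, the expected number of points is $O(\delta\lambda)$. We fix random orders for which it is at most twice its expectation. All structures are linear in their number of points, so the space is $O(\delta\lambda)$.

\subsection{Answering a Query}\label{sec:query}
The \emph{goal} of a query is the suffix of rank $t$ for $\sa(t)$, and the string $T$ for $\rank(T)$. We maintain the length of a prefix $X$ of the goal with $\occ(X)\ge1$, and the interval $[b,b+\occ(X))$ of the suffixes with prefix $X$. We are always in one of four states.
\begin{description}
 \item[Final.] $X$ ends with $\$$. This happens only for $\sa$, and the answer is $n+1-|X|$.
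 \item[Core, of scale $k$.] $X=LZ$, where $Z$ is a $k$-core and $|L|\le4\tau_k$. We know a point in the list of $Z$ whose context ends with $L$.
 \item[Entry, of scale $k$.] $X=LR$, where $R$ has an entry list of scale $k$, $|L|\le4\tau_k$, and $X$ does not have the smallest period of $R$. We know a point in the list of $R$ whose context ends with $L$.
 \item[Periodic.] $X=P_{z_0}$ for a known root $\rho$, and $z_0\ge\max\{9|\rho|,3\tau_{k_0}\}$.
\end{description}

\paragraph{Start}
We binary search the start table for the string that is a prefix of the goal. For $\sa$ we use the stored intervals. For $\rank$ we compare strings using Lemma~\ref{lem:lce}. Any suffix of $T$ can be compared with a fragment, or with another suffix of $T$, in $O(\log n)$ time. If no string of the table is a prefix of $T$, the stored intervals give $\rank(T)$. Otherwise we are in a final, core, or periodic state, by~\eqref{eq:stop} and item 5.

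\paragraph{Core and Entry Steps}
We find the set $u$ of points whose context ends with $L$. The anchors of these points correspond exactly to the occurrences of $X$. In an entry state this uses that $X$ lacks the period of $R$. In every occurrence of $X$, the run around $R$ therefore starts fewer than $|L|\le4\tau_k$ positions before $R$.

Since the labels are prefix-free, the suffixes with prefix $X$ are grouped and sorted by label. We have
\begin{equation}\label{eq:weights}
 W_u=\occ(X),\qquad W_u(y)=\occ(Ly),
\end{equation}
and the interval of $Ly$ starts at $b+W_u({<}y)$.

We run a label search. Its target is the label that follows $L$ in the goal. If there is none, the target is the lexicographic position of the rest of $T$ among the labels. For $\sa$, we answer a probe by testing whether $t-b$ is less than the weight sent. For $\rank$, we compare the rest of $T$ with the label. If the search fails, $\rank(T)$ is $b$ plus the returned weight.

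Otherwise the search returns a label $y$. We set $X\leftarrow Ly$, update the interval, and find a point $q\in u$ with label $y$. The text around the representative of $q$ spells $Ly$. Hence a point linked from $q$ has a context that ends with the new left part, provided that this part is short enough. There are four cases.
\begin{enumerate}
 \item If $y$ ends with $\$$, the state is final.
 \item If $y$ is a regular label of a core list, then $|X|<4\tau_k+4\tau_{k+1}=6\tau_{k+1}$. Item 1 gives a core state of scale $k+1$.
 \item If $y$ is a periodic label of a core list, then $X$ has the smallest period of $y$ exactly when $|L|\le d$. In that case the state is periodic. Otherwise $d<4\tau_k$, and item 2 gives an entry state of scale $k$.
 \item If $y$ is a label of an entry list, let $k'=k(y)\ge k+1$. Then $|X|<4\tau_k+4\tau_{k'}\le6\tau_{k'}$, and item 3 gives a core state of scale $k'$.
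\end{enumerate}

\subsection{The Periodic Step}\label{sec:periodic}
Let $X=P_{z_0}$, let $p=|\rho|$, and write $z_0=e_0p+a$ with $0\le a<p$. Every occurrence of $X$ lies in a unique long run with root $\rho$, and ends at the end of a copy of $\rho$. Thus the suffixes with prefix $X$ correspond to the pairs of a run $P_xV$ and an integer $e\ge e_0$ with $ep+a\le x$. The suffix for such a pair starts with $P_{ep+a}V$.

Group these suffixes into \emph{blocks} by sign and by $e$. Comparing a tail with $\rho$ shows that the low blocks come first, by increasing $e$. The high blocks follow, by decreasing $e$. Within a block the suffixes are grouped and sorted by tail.

For each sign, let $G(e)$ be the number of pairs of a run of this sign and an integer $e'\in[0,e)$ with $e'p+a\le x$. We write $G^-$ for the low sign and $G^+$ for the high sign. Block $e$ has $G(e+1)-G(e)$ suffixes. The low and the high block $e$ start at the ranks
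\begin{equation}\label{eq:blocks}
 b+G^-(e)-G^-(e_0)\qquad\text{and}\qquad b+\occ(X)-G^+(e+1)+G^+(e_0),
\end{equation}
respectively. The function $G$ is nondecreasing, and equals its limit $G(\infty)$ for $e>n$.

\begin{lemma}\label{lem:G}
With space linear in the size of a run list, we can do the following for any $a\in[0,p)$. We can compute $G(\infty)$ in one round. We can compute $G(e)$, for $e\le n+2$, in $O(s\log(e+2))$ rounds. Given $0\le g<G(\infty)$, we can find the largest $e$ with $G(e)\le g$ in $O(s\log(e+2))$ rounds.
\end{lemma}
\begin{proof}
For a point of weight $w$, write $x=e_xp+a_x$ with $0\le a_x<p$. The point contributes $w\min\{e,\,e_x+[a_x\ge a]\}$ to $G(e)$. Hence
\[
 G(e)=\sum w\min\{e,e_x\}+\sum_{a_x\ge a,\ e_x<e}w .
\]
The first sum takes $O(\log n)$ time, using prefix sums of $w$ and $we_x$ in order of $x$. Prefix sums of $w$ in order of $a_x$ then also give $G(\infty)$.

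For the second sum, sort the points by $a_x$, so that the condition $a_x\ge a$ defines an interval. For each class $j$, build the structure of Lemma~\ref{lem:descent} with labels $\min\{e_x,K_j-1\}$. For $e<K_j$, the second sum is the weight in the interval with label below $e$. So a binary search over $[0,K_j)$ learns $G$ at each of its thresholds.

To compute $G(e)$, we follow the bits of $e$ in the first class with $K_j>e+1$. To search, we choose a one whenever $G$ at the threshold is at most $g$. We move to the next class if the result is $K_j-1$. Both bounds follow from~\eqref{eq:class}.
\end{proof}

\paragraph{Finding the Block}
For $\sa(t)$, the sign is low exactly when $t-b<G^-(\infty)-G^-(e_0)$. If it is low, we find the largest $e$ with $G^-(e)\le G^-(e_0)+t-b$. If it is high, we find the largest $e$ with $G^+(e)\le G^+(e_0)+b+\occ(X)-1-t$.

For $\rank(T)$, we compare $T$ with itself shifted by $p$ to find where the period breaks. It breaks at the final marker at the latest. This gives the sign and the value $e$ of $T$, which obeys the same ordering rule as the suffixes. If $e>n+1$, we replace $e$ by $n+1$. Both blocks are empty and lie at the same rank.

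In both queries we compute the start and size of the block from~\eqref{eq:blocks}. If the block is empty, its start is $\rank(T)$.

\paragraph{Finding the Tail}
Let $z=ep+a$, and let $u$ be the set $\{x\ge z\}$ in the run list of the chosen sign. Its weight is the size of the block, so
\begin{equation}\label{eq:runweights}
 W_u\le\occ(X),\qquad W_u(V)=\occ(P_zV)
\end{equation}
for every label $V$ of this list. We run a label search as in Section~\ref{sec:query}, with $P_z$ in place of $L$ and the start of the block in place of $b$. A failure gives $\rank(T)$. On success we set $X\leftarrow P_zV$ and update the interval. If $V$ ends with $\$$, the state is final.

Otherwise let $k'=k(X)$. Let $k_1$ be the scale of the periodic stop that led to this step. That is, $k_1=k_0$ if we came from the start table, and $k_1=k+1$ if we came from a core state of scale $k$. We have $|X|>3\tau_{k_1}$ and $p\le\tau_{k_1}/3$. Hence $k'\ge k_1$, and the triple $(\rho,V,k')$ has a link by item 4. The run chosen there has largest $x$, so together with its next symbol it ends with $X$. Since $|X|<4\tau_{k'}$, we obtain a core state of scale $k'$.

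\subsection{Query Time}
Between two consecutive core states the scale increases, and there are at most two steps. Cores exist only at scales $k\le\log n$. So a query has $O(\log n)$ steps. The start takes $O(\log^2n)$ time. A step takes $O(1)$ rounds apart from its label search and its calls to Lemma~\ref{lem:G}. Each probe is answered within one round.

By~\eqref{eq:weights} and~\eqref{eq:runweights}, a successful label search in a step from $X$ to $X'$ takes $O(s(1+\log(\occ(X)/\occ(X'))))$ rounds. The logarithms sum to at most $\log n$. At most one search fails. So all label searches together take $O(s\log n)$ rounds.

A periodic step makes $O(1)$ calls to Lemma~\ref{lem:G}, which take $O(s\log(e+2))$ rounds since $e_0\le e$. If it is the first or last step of the query, this is $O(s\log n)$. Otherwise it lies between core states of scales $k<k'$. Then $p>\tau_k/3$ by~\eqref{eq:period}, and $ep<4\tau_{k'}$. Hence $\log(e+2)=O(k'-k)$, and these terms sum to $O(\log n)$.

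In total a query takes $O(s\log n)$ rounds, which is $O(s^2\log^2n)=O(\log^{2+\eps}n)$ time. This proves Theorem~\ref{thm:main}.

\section{From Suffix Arrays to Dominance Sums}

We now prove Theorem~\ref{thm:reduction}. We encode $N$ weighted points in a string with $n=N^{\Theta(1)}$ and $\delta=O(N/\log N)$. To make $\delta$ this small, we spread the points over $\Theta(\log N)$ scales.

\paragraph{Slabs}
Let $h=\lceil\log N\rceil$ and $M=\lceil N/h\rceil$. Split the points by $x$-coordinate into slabs $1,\ldots,h$ of at most $M$ points each. For each slab $i$ and each multiple $y'$ of $h$, store the weight of the points in later slabs with $y<y'$. This takes $O(N)$ words.

A query obtains the contribution of all slabs after the one containing $x_0$ from one table entry and a scan of at most $h$ points in $y$-order. It remains to answer a query inside one slab. We replace coordinates by their ranks in the slab, converting the query by binary search. So we may assume $x_0\in[1,M]$ and $y_0\in[1,M+1]$.

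\paragraph{The String}
Use letters $\mathtt a<\mathtt b<\mathtt c$, and let $\ell_i=2^iM$. A point $(x,y)$ of slab $i$ has the \emph{gadget}
\[
 \mathtt c^{\ell_i+x}\,\mathtt b^{\ell_i+y}\,\mathtt a^{\ell_i}.
\]
Write the weights in base $D=\lceil\sqrt M\rceil$. They have $O(1)$ digits. For each digit position $d\ge0$ and each value $v\in[1,D)$, concatenate the gadgets of the points of the slab whose $d$th digit is $v$. Output this string $vD^d$ times in a row. Each gadget now appears as many times as the weight of its point.

Let $C$ be one more than the total weight of all $N$ points. End the slab with $B_i^{\,C}$, where $B_i$ is the concatenation of the \emph{reference gadgets}
\[
 \mathtt c^{\ell_i+M}\,\mathtt b^{\ell_i+y}\,\mathtt a^{\ell_i+1},\qquad y=1,\ldots,M+1 .
\]
The string $S$ is the concatenation of the slabs in increasing order. Its length satisfies $N\le n\le N^{O(1)}$.

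\paragraph{Space}
Fix a length $\ell$. From the first slab with $\ell_i\ge\ell$ onward, every maximal repetition of a letter has length at least $\ell$. So only $O(\ell)$ distinct substrings of length $\ell$ start there.

The earlier slabs consist of $O(hD)=O(M)$ powers. In a power of a string $B$, at most $|B|+\ell$ distinct substrings of length $\ell$ start. The strings $B$ of slab $i$ have total length $O(M\ell_i)$, and these totals sum to $O(M\ell)$ over the slabs with $\ell_i<\ell$. Hence $d_\ell=O(M\ell)$ and $\delta=O(M)$. The assumed data structure uses $O(M\log n)=O(N)$ words.

\paragraph{Queries}
Fix the slab $i$ and the value $x_0$. For $y\in[1,M+1]$, let $\Sigma_y$ be the set of suffixes with prefix $\mathtt c^{\ell_i+x_0}\mathtt b^{\ell_i+y}\mathtt a$. The sets $\Sigma_1,\ldots,\Sigma_{M+1}$ are consecutive in the suffix array. We store the rank $b$ at which $\Sigma_1$ starts. Over all $i$ and $x_0$, this takes $O(N)$ words.

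The number of $\mathtt b$'s in a gadget identifies its slab. So $\Sigma_y$ has one suffix for each of the $C$ copies of reference gadget $y$. It also has one suffix for each copy of the gadget of a point $(x,y)$ with $x\ge x_0$. The reference suffixes come first, because they continue with $\mathtt a^{\ell_i+1}$ and the others with $\mathtt a^{\ell_i}\mathtt c$. If $F<C$ is the answer to the query $(x_0,y_0)$ in the slab, the reference suffixes of $\Sigma_{y_0}$ therefore have the ranks
\[
 b+(y_0-1)C+F+j,\qquad j=0,\ldots,C-1 .
\]

Let $Q$ be the part of $S\$$ that follows $B_i^{\,C}$. Two reference suffixes from consecutive copies of $B_i$ compare as $B_iQ$ and $Q$ do. Their order in the suffix array is thus either their order in the text or its reverse. We store one bit per slab to say which, along with the positions of the reference gadgets in the first copy of $B_i$ and the length $|B_i|$. We can then convert between the index $j$ and the text position in constant time.

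A call to $\isa$ on the reference suffix with $j=0$ reveals $F$. Alternatively, the call $\sa(b+y_0C-1)$ returns the reference suffix with $j=C-1-F$, which also reveals $F$. Either way, a dominance sum takes one call and $O(\log N)$ further time. This proves Theorem~\ref{thm:reduction}.

\end{document}
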